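# Dichotomies for Turing and Lossy Kernelization of Edge Modification Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite family $\mathcal H$ of graphs, the $\mathcal H$-free edge modification problems ask whether $k$ edge deletions, additions or edits can remove all induced members of $\mathcal H$ from a graph. Some of these problems have a polynomial kernel for an elementary reason: they are hitting set problems, or a closure operation solves them. Others, such as Prison-free Edge Deletion, have kernels that need real structure theory. We show that only the elementary kernels exist in two general settings: all finite families of 3-connected graphs, and all single graphs on at least twenty vertices. This remains true for more powerful kinds of preprocessing. Every non-elementary problem in these settings is WK[1]-complete, so it has no polynomial Turing kernel unless every problem in WK[1] has one. It also has no constant-factor approximate polynomial kernel unless NP ⊆ coNP/poly.

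## 1 Introduction

Fix a finite nonempty family $\mathcal H$ of graphs, and call a graph *$\mathcal H$-free* if none of its induced subgraphs is isomorphic to a member of $\mathcal H$. For a set $A$ of vertex pairs, $G\triangle A$ is the graph obtained from $G$ by *flipping* the adjacency of each pair in $A$. An instance $(G,k)$ of **$\mathcal H$-free Edge Editing** asks for a set $A$ of at most $k$ pairs such that $G\triangle A$ is $\mathcal H$-free. In the **Deletion** variant $A$ must consist of edges, and in the **Completion** variant of non-edges. Complementing all graphs exchanges deletion with completion and preserves editing.

These problems are fixed-parameter tractable [6], and the main question about them is which ones have a *polynomial kernel*. This is a polynomial-time reduction to an equivalent instance of size $k^{O(1)}$ [11]. Kernels are known, for example, when the forbidden graph is $P_4$ [12], the diamond [8] or the paw [10]. Kratsch and Wahlström [15] gave the first lower bound. Cai and Cai [7] classified the cases of a single path, cycle or 3-connected graph. For deletion with a finite family, they gave a sufficient condition for hardness.

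Marx and Sandeep [17] conjectured that a single forbidden graph on five or more vertices gives a kernel only in trivial cases. Bel Houari-Durand, Eiben and Wahlström [2] disproved this for deletion with the *prison*, which is $K_5$ minus two incident edges. They observed that the known kernels depend on case-specific structure, and asked where the boundary really lies. More recently, claw-free deletion was shown to have a polynomial kernel [19], and claw-free completion to have none unless NP ⊆ coNP/poly [18].

These lower bounds concern one exact reduction to one small instance. There are two standard ways around such a bound.

- A *polynomial Turing kernel* solves the problem in polynomial time with an oracle for instances of size $k^{O(1)}$.
- A *$\rho$-approximate*, or *lossy*, *polynomial kernel* [16] produces one instance of size $k^{O(1)}$. It lifts each $\beta$-approximate solution of that instance to a $\rho\beta$-approximate solution of the input, in polynomial time. Solution values are capped at the parameter plus one.

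The standard evidence against Turing kernels comes from the class WK[1] of Hermelin, Kratsch, Sołtys, Wahlström and Wu [13]. It is closed under *polynomial parameter transformations* (PPTs), which are polynomial-time reductions that increase the parameter at most polynomially. Its complete problems include Min Ones $d$-SAT for $d\ge3$, parameterized by solution size, and Clique, parameterized by $k\log n$. A WK[1]-hard problem has no polynomial kernel unless NP ⊆ coNP/poly, and more is expected.

**Conjecture ([13]).** *No WK[1]-hard problem has a polynomial Turing kernel.*

In this paper we classify two broad classes of edge modification problems with respect to all three kinds of kernel.

### 1.1 Our results

Let $\mathcal C$ be the class of $\mathcal H$-free graphs. Unions and intersections below are of two graphs on the same vertex set. We call a problem *elementary* in the following cases.

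| Problem | Elementary if $\mathcal C$ is closed under |
|---|---|
| Deletion | deleting edges, or unions |
| Completion | adding edges, or intersections |
| Editing | deleting edges, or adding edges |

Elementary problems have polynomial kernels (Proposition 7). Each closure property can be decided by inspecting graphs no larger than the largest member of $\mathcal H$.

We call a problem *strongly incompressible* if it is WK[1]-complete and, unless NP ⊆ coNP/poly, has no $\rho$-approximate polynomial kernel for any constant $\rho$.

**Families of 3-connected graphs.** Our first result gives an exact criterion for families of any finite size.

**Theorem 1.** *Let $\mathcal H$ be a finite family of 3-connected graphs, or a finite family of complements of 3-connected graphs. Each of $\mathcal H$-free Edge Deletion, Completion and Editing is either elementary or strongly incompressible.*

The answer cannot be read off from the members one at a time. Deletion is strongly incompressible for $\{K_5-e\}$, but elementary for $\{K_5-e,K_5\}$. The connectivity assumption cannot be lowered to two, as the kernels for the diamond and the prison show.

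**A single forbidden graph.** For one large graph, no connectivity assumption is needed.

**Theorem 2.** *Let $H$ have at least twenty vertices. The three $H$-free edge modification problems are strongly incompressible, apart from the following elementary cases:*

1. *all three problems, if $H$ is complete or edgeless;*
2. *deletion, if $H$ has exactly one edge;*
3. *completion, if $H$ has exactly one non-edge.*

Thus, under the stated assumptions, only finitely many graphs can behave like the prison, even if Turing or lossy kernels are allowed. For nearly all $H$, combining the two relaxations does not help either.

**Theorem 3.** *Let $H$ have at least twenty vertices, two edges and two non-edges, and let $\rho\ge1$ be a constant. For each of the three problems, it is WK[1]-hard to distinguish instances with a solution of size at most $k$ from instances that need more than $\rho k$ edits of any kind.*

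Optimal solutions of small instances can be found with small NP queries. Hence a $\rho$-approximate polynomial Turing kernel [14] for a problem in Theorem 3 would refute the conjecture above.

Completeness also shows that each hard case is as hard as the entire family.

**Corollary 4.** *Every edge deletion, completion or editing problem defined by a finite family has a PPT to each non-elementary problem in Theorems 1 and 2.*

**Techniques.** We use selection trees, clauses $x\to y\vee z$, and gadgets that protect a vertex pair, all of which go back to [7, 15]. Gap constructions for these problems appear in [2, 4]. For Theorem 1, we extract all the gadgets from the failure of a closure property, by comparing minimal ways to repair a single flip. Such gadgets tolerate very few truth assignments, but we show that these suffice to encode exact covers.

Theorem 2 needs a different construction when $H$ or its complement is close to a star. There, gluing gadgets together tends to create unintended copies of $H$. We place all variables in a bounded number of cliques, which controls the independent sets in each neighbourhood.

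**Scope.** We do not classify all graphs on fewer than twenty vertices. In particular, we do not decide whether Claw-free Edge Editing has a polynomial kernel, which remains open [20].

**Structure of the paper.** Section 2 describes large forbidden graphs. Section 3 develops the gluing construction and proves Theorem 1. Section 4 proves Theorems 2 and 3, and Section 5 lists open problems.

## 2 Structure of large forbidden graphs

A 3-connected graph has at least four vertices. We use two standard facts. The union of two 3-connected graphs sharing at least three vertices is 3-connected. Adding a vertex with at least three neighbours preserves 3-connectivity.

Let $F$ have $n\ge20$ vertices. Call a vertex set *large* if it has at least $n-6$ elements, so that any two large sets share at least eight vertices. If some large set induces a 3-connected graph, then one such set contains all the others. We call it the *main piece* of $F$.

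We call $F$ *star-like* if $V(F)$ has a partition $(I,J)$ such that:

- $1\le|J|\le2$;
- $F[I]$ has at most one edge;
- each vertex of $J$ has at most two non-neighbours in $I$.

The first step of the next proof is a weak form of known results on highly connected monochromatic subgraphs [5].

**Lemma 5.** *If $H$ has $n\ge20$ vertices, then some $F\in\{H,\overline H\}$ satisfies one of the following:*

1. *$F$ has a main piece containing at least two non-edges;*
2. *$F$ has at most one non-edge;*
3. *$F$ is star-like.*

*Proof.* We first claim that if $F$ has no 3-connected induced subgraph on at least $n-2$ vertices, then $\overline F$ has a main piece.

Start with $U_0=V(F)$. While $|U_{i-1}|\ge n-2$, partition $U_{i-1}$ into $A_i,Z_i,B_i$, where $|Z_i|\le2$, $1\le|A_i|\le|B_i|$, and no edge joins $A_i$ to $B_i$. Put $U_i=U_{i-1}\setminus A_i$. This stops after $t\le3$ steps.

Let $A=\bigcup_i A_i$ and $B=U_t\setminus\bigcup_i Z_i$. No edge joins $A$ to $B$, and $A\cup B$ is large. Moreover, $|A|\ge3$ and $|B|\ge|B_t|-4\ge(n-4)/2-4\ge4$. So $\overline F[A\cup B]$ has a spanning complete bipartite subgraph with both sides of size at least three. This proves the claim.

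Now suppose outcome 1 fails for both $H$ and $\overline H$. They cannot both have a main piece: on the eight or more common vertices, $H$ would have at most one edge and at most one non-edge. By the claim, some $F\in\{H,\overline H\}$ therefore has a main piece $S$ with $|S|\ge n-2$. It contains at most one non-edge.

If $S=V(F)$, we have outcome 2. Otherwise, maximality shows that each vertex outside $S$ has at most two neighbours in $S$. Then $\overline F$ is star-like with $I=S$. ∎

**Lemma 6.** *Let $S$ be the main piece of $F$. Let $P$ be a set of pairs inside $S$ that contains different numbers of edges and non-edges of $F$. Then $F\triangle P$ is $F[S]$-free.*

*Proof.* Suppose $S'$ induces a copy of $F[S]$ in $F\triangle P$. Counting edges gives $S'\ne S$.

Let $F^+$ be obtained from $F[S\cup S']$ by making $S$ a clique. Both $F^+[S]$ and $F^+[S']$ are 3-connected, and hence so is $F^+$. After any two vertices are removed, the rest of $S$ is already connected in $F$. The added edges therefore make no difference to connectivity, and $F[S\cup S']$ is 3-connected. This contradicts the maximality of $S$. ∎

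## 3 Incompressibility for 3-connected obstructions

From now on, $\rho$ is a positive integer.

### 3.1 Initial observations and source problems

**Proposition 7.** *For every finite $\mathcal H$, all three problems belong to WK[1]. Each elementary problem has a polynomial kernel.*

*Proof.* Let $h$ be the largest order of a member of $\mathcal H$. Take a variable for each pair that may be flipped. For each set of at most $h$ vertices, exclude by one clause each assignment that makes it induce a member of $\mathcal H$. This is a PPT to Min Ones $d$-SAT for a constant $d$.

Suppose $\mathcal C$ is closed under deleting edges. Then a graph is in $\mathcal C$ exactly when it contains no member of $\mathcal H$ as a subgraph. So deletion and editing both ask for $k$ edges meeting all such subgraphs. The sunflower lemma [11] selects $k^{O(1)}$ of them whose union is an equivalent instance.

Suppose $\mathcal C$ is closed under intersections, and consider completion. If $G[S]$ is a member of $\mathcal H$, it has either no supergraph on $S$ in $\mathcal C$, or a least one. In the first case reject. In the second, every solution adds the missing edges of this supergraph, so add them. Repeating this solves the problem in polynomial time.

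The other cases follow by complementation. ∎

Our main source problem is **Tables**. An instance has $m$ bits and $r$ tables, and its parameter is $m+r$. Each table has a nonempty set of bits, its *scope*, and a nonempty list of assignments to its scope, its *rows*. The question is whether some assignment to all bits agrees with a row of every table. We regard a row as a set of literals. A table has at most $2^m$ distinct rows.

Tables is WK[1]-hard, by a PPT from Clique parameterized by $k\log n$. Encode each of the $k$ clique vertices by a block of $\lceil\log_2 n\rceil$ bits. For each two blocks, take a table listing the encodings of adjacent vertices.

A *$\rho$-gap composition* for an edge modification problem is a polynomial-time algorithm of the following kind. For some NP-hard language $L$, it receives $N$ strings of length at most $\ell$. It outputs $\ell^{O(1)}$ instances $(G,k)$, each with $k\le(\ell+\log N)^{O(1)}$, such that:

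- if some string is in $L$, then some output has a solution of size at most $k$;
- otherwise, no output has a solution of size at most $\rho k$.

The next lemma is a version of the gap composition method of [16].

**Lemma 8.** *A problem with a $\rho$-gap composition has no $\rho$-approximate polynomial kernel unless NP ⊆ coNP/poly.*

*Proof.* We use the complementary witness lemma of Dell and van Melkebeek [9]. Let $N=N(\ell)$ be polynomially bounded. Suppose a polynomial-time player can decide whether one of $N$ strings of length at most $\ell$ lies in $L$, while sending $O(N\log N)$ bits to an unbounded oracle. The lemma states that then $L\in$ coNP/poly.

The player runs the composition, and applies the approximate kernel to each output with parameter $\rho k$. The oracle solves the reduced instances optimally. The player lifts these solutions, and accepts if one of them is a solution of size at most the corresponding $\rho k$. This decides the question correctly. It sends $(\ell+\log N)^{O(1)}$ bits, which is $O(N)$ when $N$ is a sufficiently large power of $\ell$. ∎

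### 3.2 Gadgets and their assembly

Fix a finite family $\mathcal B$ of 3-connected graphs such that every $\mathcal B$-free graph is $\mathcal H$-free. Let $b$ be the largest order of a member of $\mathcal B$. Call a graph *safe* if it is $\mathcal B$-free, and *bad* if it is not $\mathcal H$-free.

To *glue* two graphs along a pair is to identify an edge of one with an edge of the other, or a non-edge with a non-edge. Each 3-connected induced subgraph of the result lies in one of the two graphs. So gluing preserves safety.

Fix an operation, either deletion or completion. The *modifiable* pairs of a graph are its edges in the first case and its non-edges in the second. We use three kinds of gadget.

- A *lock* is a safe graph with a specified pair whose flip makes it bad. We say that *locks exist* if there is a lock whose pair is an edge and a lock whose pair is a non-edge.
- A *wire* is a graph $\Gamma$ with a set $P$ of modifiable pairs, including an *input* $e$ and a different *output* $f$. Both $\Gamma$ and $\Gamma\triangle P$ are safe, while $\Gamma\triangle P'$ is bad whenever $e\in P'\subsetneq P$.
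- A *gadget for the clause* $x_1\wedge\dots\wedge x_i\to y_1\vee\dots\vee y_j$ is a graph with disjoint nonempty sets of modifiable pairs, one for each variable. Flipping exactly the sets of $x_1,\dots,x_i$ must give a bad graph. An assignment is *safe* for the gadget if flipping the sets of its true variables gives a safe graph.

A *fork* is a gadget for $x\to y\vee z$ for which the assignments $000$, $110$ and $101$ are safe.

**Lemma 9.** *If there is a wire, then there is a* long *wire: one in which every path from the input to the output has more than $b$ vertices, even if all pairs of $P$ are made edges.*

*Proof.* Glue the output of a wire with set $P_1$ to the input of a wire with set $P_2$. The result is a wire with set $P_1\cup P_2$. Indeed, the two extreme states are safe. If the first input is flipped, then avoiding a bad graph forces all of $P_1$, and then all of $P_2$.

If the input and output share a vertex, write them as $uv$ and $vw$. Glue on a second copy by setting $u'=v$ and $v'=w$. Its output $ww'$ is disjoint from $uv$.

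Now join $b$ wires with disjoint input and output in series. Any path from the first input to the last output meets $b+1$ disjoint pairs. ∎

The *weight* of an assignment is the total weight of its true variables. Its *activity* is the number of true variables plus the number of clauses containing a true variable.

**Lemma 10.** *Suppose that locks and a wire exist. Fix $\rho$ and finitely many clause gadgets. Let $\Phi$ be a formula made of these clauses and unit clauses $(v)$. Nonnegative integer weights $w(v)$ and integers $t\ge0$, $a\ge1$ are given in unary. In polynomial time we can construct $(G,k)$, with $k=O((t+1)a)$, such that:*

1. *If an assignment of weight at most $t$ and activity at most $a$ satisfies the unit clauses and is safe for all other clauses, then $G$ has a solution of size at most $k$ using only the fixed operation.*
2. *If $G$ has an editing solution of size at most $\rho k$, then $\Phi$ has a satisfying assignment of weight less than $\rho(t+1)$.*

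*Proof.* Fix a long wire and let $q=|P|-1$. Let $C$ be a sufficiently large constant depending on the gadgets, and put
$$M=Ca+1,\qquad k=qMt+M-1.$$
We first build a graph $G_0$.

1. For each variable $v$, create two vertices forming a modifiable pair $e_v$. For each non-unit clause, create a copy of its gadget. Call these disjoint graphs *hubs*.
2. For each occurrence of $v$ in a non-unit clause, and each pair $p$ in the corresponding set, attach a fresh long wire. It has input $e_v$ and output $p$ if $v$ is on the left of the clause, and input $p$ and output $e_v$ otherwise.
3. If $w(v)>0$, attach a *tail* of $Mw(v)$ long wires in series, with input $e_v$.

Call a pair *free* if it is some $e_v$ or belongs to the set $P$ of some wire. To obtain $G$, first flip $e_v$ for each unit clause $(v)$. Then *protect* these pairs, and all non-free pairs of $G_0$, by gluing $\rho k+1$ fresh locks of the matching type to each.

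*Proof of (1).* For each true variable $v$, flip $e_v$ unless this has been done already. Also flip the remaining pairs of $P$ in all wires attached to $e_v$, including its whole tail. This flips exactly the sets of the true variables in each clause gadget. The tails cost at most $qMt$ and the rest costs at most $Ca$, so the total is at most $k$.

Every hub, wire, tail and lock is now safe. Suppose that a set $S$ nevertheless induces a member of $\mathcal B$. Locks and tails are glued along single pairs, so $S$ avoids their other vertices.

Suppose $S$ contains a vertex $u$ of a wire from step 2, outside its input and output. The wire is safe, so $S$ also has a vertex outside it. By 3-connectivity, $S$ contains a path from $u$ to that vertex avoiding the input. This path leaves the wire through the output. In the same way, $S$ contains a path inside the wire from $u$ to the input. So $S$ contains a path through the whole wire, contradicting $|S|\le b$.

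Thus $S$ lies in the union of the hubs. No edge joins different hubs, so $S$ lies in one safe hub, a contradiction.

*Proof of (2).* Let $A$ be a solution with $|A|\le\rho k$. It flips no protected pair, because one of that pair's locks would be otherwise unchanged, and hence bad. So on $V(G_0)$, the graph $G\triangle A$ equals $G_0\triangle A'$ for a set $A'$ of free pairs.

Make $v$ true if $e_v\in A'$. The unit clauses hold. If the input of a wire is in $A'$, then its whole set $P$ is in $A'$. Suppose a clause is violated. Then all pairs in the sets of its left-hand variables lie in $A'$, and no pair in the sets of its right-hand variables does. Its gadget is bad, a contradiction.

Finally, the tail of a true variable $v$ contains $qMw(v)$ pairs of $A$ other than $e_v$. Since $\rho k<\rho qM(t+1)$, the weight is less than $\rho(t+1)$. ∎

### 3.3 Hardness from forks

**Lemma 11.** *If locks, a wire and a fork exist for one operation, then the problem for that operation and the editing problem are strongly incompressible.*

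*Proof.* We associate a formula with a set system $(U,\mathcal S)$. Systems with an element in no set can be rejected at once. By duplicating sets, assume that each element is in at least two.

Take a variable for each set. For each $u\in U$, take a balanced full binary tree whose leaves are the variables of the sets containing $u$. All these trees share one root variable $z$, and their other inner nodes are new variables. For each inner node $x$ of each tree, with children $x',x''$, add the fork clause $x\to x'\vee x''$. The formula has three properties:

- The all-false assignment is safe.
- An exact cover gives a safe assignment with $z$ true and activity $O(|U|\log|\mathcal S|)$. Each tree has exactly one chosen leaf, and we make the path to it true.
- In any satisfying assignment with $z$ true, the true sets cover $U$.

*WK[1]-hardness.* Take an instance of Tables and order its tables. Let $U$ contain an element for each table. For each bit $i$ shared by tables $T<T'$, add an element $(T,T',i)$.

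Each row becomes a set containing the element of its table. We put $(T,T',i)$ into the rows of $T$ with bit $i$ equal to $1$, and into the rows of $T'$ with bit $i$ equal to $0$. Exact covers are then precisely the consistent choices of one row from each table.

Add the unit clause $(z)$. Weight each set by its size, give all other variables weight zero, and put $t=|U|$. A cover has weight at most $t$ if and only if it is exact. Both $|U|$ and $\log|\mathcal S|$ are polynomial in $m+r$. So Lemma 10 with $\rho=1$ gives a PPT to both problems. Membership in WK[1] is Proposition 7.

*Approximate kernels.* We use the following result of [3], in the form given in [1]. For every constant $\gamma>1$, SAT reduces in polynomial time to a set system and an integer $t\ge1$ with two guarantees. Satisfiable formulas give an exact cover with $t$ sets. Unsatisfiable formulas give no cover with fewer than $\gamma t$ sets.

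Apply this with $\gamma=2\rho$ to each of $N$ formulas of length at most $\ell$. Group the systems by their value of $t$, which gives $\ell^{O(1)}$ groups. In each group, take the formulas of its systems on disjoint variables, repeating a system if there is only one. Make their roots the leaves of one more balanced tree of fork clauses, and add a unit clause for its root. Give sets weight one and all other variables weight zero.

An exact cover with $t$ sets in any one system gives a safe assignment of weight $t$ and activity $\ell^{O(1)}+O(\log N)$. Conversely, a satisfying assignment of weight less than $\rho(t+1)\le2\rho t$ gives a cover with fewer than $2\rho t$ sets in some system. Lemma 10 therefore gives a $\rho$-gap composition, and Lemma 8 applies. ∎

### 3.4 Gadgets from the failure of closure

*Proof of Theorem 1.* By complementation, assume the members of $\mathcal H$ are 3-connected. Take $\mathcal B=\mathcal H$, so that each graph is either safe or bad. Graphs with at most one edge are safe.

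If $\mathcal C$ is closed under deleting edges, then it is closed under intersections too, and all three problems are elementary. Assume otherwise. Then there is a safe graph $\Gamma$ with an edge $e$ such that $\Gamma-e$ is bad. This is a lock whose pair is an edge.

Add the edges of $\Gamma-e$ one at a time to the edgeless graph on $V(\Gamma)$. At some point a safe graph $\Gamma'$ becomes a bad graph $\Gamma'+e'$. This is a lock whose pair is a non-edge.

*Deletion and editing.* Let $P$ be inclusion-minimal among the edge sets that contain $e$ and for which $\Gamma-P$ is safe. It contains some $f\ne e$. By minimality, $(\Gamma,P)$ is a wire with input $e$ and output $f$.

Let $P'=E(\Gamma)\setminus\{f\}$. Then $\Gamma-P'$ has one edge, so it is safe. Put
$$X=P\cap P',\qquad Y=P\setminus P',\qquad Z=P'\setminus P.$$
Since $e\in X\subsetneq P$, the graph $\Gamma-X$ is bad. The graphs $\Gamma$, $\Gamma-(X\cup Y)$ and $\Gamma-(X\cup Z)$ are safe, and in particular $Y$ and $Z$ are nonempty. This is a fork, and Lemma 11 applies.

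*Completion.* The graph $\Gamma'+e'$ has a safe supergraph, namely $\Gamma$. So there is an inclusion-minimal set $P\ni e'$ of non-edges for which $\Gamma'+P$ is safe. As before, it gives a wire.

If completion is not elementary, there are safe graphs $(V,E_1)$ and $(V,E_2)$ with a bad intersection. The edgeless graph on $V$, with the sets $E_1\cap E_2$, $E_1\setminus E_2$ and $E_2\setminus E_1$, is then a fork. Lemma 11 applies again. ∎

## 4 Incompressibility for a single large graph

A *$\rho$-gap reduction* for an operation is a PPT from Tables with two properties. Yes-instances give a solution of size at most $k$ using only that operation. No-instances give no editing solution of size at most $\rho k$.

We construct such reductions for both operations in outcomes 1 and 3 of Lemma 5.

### 4.1 Graphs with a main piece

**Lemma 12.** *If $F$ has a main piece $S$ containing two non-edges, then $F$-free deletion and completion have $\rho$-gap reductions for every $\rho$.*

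*Proof.* Take $\mathcal B=\{F[S]\}$ and fix an operation. Inside $S$, choose distinct modifiable pairs $f,f'$ and distinct non-modifiable pairs $e,e'$ of $F$. Lemma 6 gives the following gadgets.

- The graphs $F\triangle\{e\}$ and $F\triangle\{f\}$ are locks of the two types.
- The graph $F\triangle\{e\}$ with $P=\{e,f\}$ is a wire.
- The same graph with sets $\{e\},\{f\},\{f'\}$ is a fork for which $011$ and $111$ are also safe.
- The graph $F\triangle\{e,e'\}$ with sets $\{e\},\{e'\}$ is a gadget for $\neg(x\wedge x')$. All three satisfying assignments are safe.

For each table, take a balanced tree of fork clauses whose leaves are its rows, repeating a row if there is only one. Add a unit clause at its root.

For each literal $p$, take a balanced binary tree whose leaves are the row variables containing $p$. Its root is a new node, even if there are fewer than two such rows. Each new node $u$ of this tree has two variables $u^1,u^2$. For each variable $v$ at a child of $u$, add the clause $v\to u^1\vee u^2$. Write $p^1,p^2$ for the root variables, and add $\neg(p^i\wedge\bar p^j)$ for all $i,j\in\{1,2\}$.

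A satisfying assignment makes a row of each table true. For each literal $p$ of such a row, it makes $p^1$ or $p^2$ true. So these rows are consistent.

Conversely, take consistent rows and make their paths in the table trees true. In the literal trees, make both variables true at every ancestor of a chosen row. The clauses of the literal trees are then in states $000$, $011$ or $111$, so the assignment is safe. Its activity is polynomial in $m+r$. Apply Lemma 10 with zero weights and $t=0$. ∎

### 4.2 Star-like graphs

We first rewrite Tables as a formula whose variables fit into eight cliques.

A *grouped formula* has its variables partitioned into groups $V_1,\dots,V_8$, some of which may be empty. The groups $V_7$ and $V_8$ consist of the $m$ positive and the $m$ negative *literals*, treated as separate variables. There are three kinds of constraint.

- Some variables are *fixed*, and must be true.
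- Complementary literals must not both be true.
- Each non-literal variable $c$ has one or two nonempty *lists* of variables. Its *rule* says that if $c$ is true, then all variables in at least one of its lists are true.

Two variables are *adjacent* if they are in the same group, if one is in a list of the other, or if they are non-complementary literals. We require the following.

- **(A1)** Each list of $c$ is the set of all neighbours of $c$ in some group not containing $c$.
- **(A2)** Two lists of the same variable lie in different groups and have no edges between them.

For completion, the *initial assignment* makes only the fixed variables true. For deletion, it makes all variables true.

**Lemma 13.** *For either operation, an instance of Tables can be transformed in polynomial time into a grouped formula with the following properties. For a no-instance, it is unsatisfiable. For a yes-instance, it has a satisfying assignment differing from the initial one on at most $a=(r+2)m$ variables, none of them fixed.*

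*Proof.* *Completion.* For each table take a complete binary tree with a fixed root. All trees have the same depth $d\ge1$, chosen as small as possible so that the leaves can be labelled with all the rows, with repetitions allowed. Then $d\le m$.

An inner node has its two children as singleton lists. For each literal $p$, add a variable $c_p$ with the single list $\{p\}$. A leaf has one list, consisting of the variables $c_p$ for the literals $p$ of its row.

Use two groups for each depth modulo three, one for roots and left children and one for right children. Treat the variables $c_p$ as left children at depth $d+1$. Lists point to the next depth or to a literal, so (A1) and (A2) hold.

A satisfying assignment selects a row of each table, and these rows are consistent. Conversely, given a solution, make true the $r$ corresponding paths, its $m$ literals $p$, and their variables $c_p$.

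*Deletion.* Here a literal is chosen by making its variable false. Order the scope of each table, and view its rows as bit strings. For a nonempty string $w$, let $w^-$ be $w$ without its last bit.

For each table, create a variable $c_w$ whenever $w^-$ is a proper prefix of a row. Fix $c_w$ if $w$ is not a prefix of a row. Let $p(w)$ be the literal specified by the last bit of $w$. The lists of $c_w$ are $\{p(w)\}$ and, if $|w|>1$, also $\{c_{w^-}\}$. Group these variables by $|w|$ modulo three. Then (A1) holds. So does (A2), because the only literal adjacent to $c_{w^-}$ belongs to a different bit than $p(w)$.

Given a solution, make false its $m$ literals and the variables of the nonempty prefixes of its rows. This satisfies the formula.

Conversely, a satisfying assignment has a false literal for every bit. Choose one for each bit. In each table, induction on length shows that every nonempty prefix $w$ of the chosen string has a variable $c_w$, and that this variable is false. It is therefore not fixed, so $w$ is a prefix of a row. In particular, the whole string is a row. ∎

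**Lemma 14.** *If $F$ is star-like and has $n\ge20$ vertices, then $F$-free deletion and completion have $\rho$-gap reductions for every $\rho$.*

*Proof.* For a vertex $v$ of a graph, let $\alpha(v)$ be the size of a largest independent set in $N(v)$. Choose $j\in J$ with $s=\alpha(j)$ as small as possible in $F$. Let $j'$ be the other vertex of $J$, if there is one. We are in the *twin case* if $j'$ exists and $N[j]=N[j']$.

At least $n-8\ge12$ vertices of $I$ have neighbourhood exactly $J$, so $s\ge12$. Choose ten of them, $g_1,\dots,g_{10}$, and put
$$R=(N(j)\cap I)\setminus\{g_1,\dots,g_{10}\}.$$
An independent set in $F[R]$ has at most $s-10$ vertices, since all the $g_i$ can be added to it.

**The skeleton.** Take the formula from Lemma 13. For an assignment $\sigma$, we define a graph $K(\sigma)$.

Start with the adjacency graph of the variables. Add a vertex $x$ adjacent to exactly the true variables. In the twin case, also add a vertex $y$ adjacent to $x$. We maintain ten disjoint sets $Q_1,\dots,Q_{10}$. Initially $Q_i=V_i$ for $i\le8$ and $Q_9=\{x\}$, while $Q_{10}$ contains only $y$, if it exists.

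The *centres* are the non-literal variables, $x$ and $y$. Each centre $c$ has a set $O(c)$ of *open positions* and a set of *leaves*.

| Centre $c$ | Open positions $O(c)$ | Leaves |
|---|---|---|
| non-literal variable | $9$ and the indices of the groups of its lists | $x$ and the members of its lists |
| $x$ | $7,8$ | all literals |
| $y$ | $1,9$ | $x$ |

For each $i\in\{1,\dots,10\}$, do the following.

1. Add a *frame* $F_i$. It is a copy of $F-J$ in the twin case, and a copy of $F-j$ otherwise.
2. For each $h\in\{1,\dots,10\}$, put the frame's copy of $g_h$ into $Q_h$. If the frame contains a copy $j'_i$ of $j'$, put it into $Q_{10}$.
3. Join each centre $c\in Q_i$ to the copies in $F_i$ of the neighbours of $j$, except the copies of $g_h$ with $h\in O(c)$.
4. If $j'_i$ exists, join it to all leaves of all centres in $Q_i$.

Finally, make each $Q_h$ a clique. This adds no edge inside a frame, because $j'g_{10}$ is an edge of $F$. The point of the construction is that a centre and its frame look like $F$ with the open positions missing.

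**The instance.** Put
$$\mu=m+1,\qquad W=4\rho\mu a+1,\qquad k=\mu Wa.$$
Obtain $G(\sigma)$ from $K(\sigma)$ by replacing each vertex with a clique, called its *class*. Two classes are completely joined if their vertices were adjacent, and have no edges between them otherwise.

The class of $x$ has size $\mu$, and classes of non-fixed variables have size $W$. All other classes are *heavy* and have size $2\rho k+2$. The output is $(G(\sigma_0),k)$, where $\sigma_0$ is the initial assignment.

**Claim 1.** *If $\sigma$ satisfies the formula, then $G(\sigma)$ is $F$-free.*

We show that $\alpha(v)<s$ in $K(\sigma)$ for every vertex $v$ other than the $j'_i$. If $v$ is not a centre, it has at most one neighbour outside the ten cliques. Hence $\alpha(v)\le11<s$.

Now let $c$ be a centre. Its neighbours outside the ten cliques form a copy of $F[R]$. So an independent set of size $s$ in $N(c)$ would have to meet every $Q_h$. We rule this out for each kind of centre.

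- Suppose $c$ is a variable. Its only possible neighbour in $Q_9$ is $x$, so the set contains $x$ and $c$ is true. By (A1), the set contains a member of each list of $c$. These members are non-adjacent to $x$, so they are false. This violates the rule of $c$.
- Suppose $c=x$. The set contains non-adjacent true literals from $V_7$ and $V_8$. They are complementary, which is impossible.
- Suppose $c=y$. This vertex has no neighbour in $Q_1$.

Replacing vertices with cliques preserves these bounds. If there are no vertices $j'_i$, then no vertex of $G(\sigma)$ can play the role of $j$, and we are done.

Otherwise, in any induced copy of $F$, both $j$ and $j'$ lie in classes of vertices $j'_i$. These classes are different, since $N[j]\ne N[j']$. All their common neighbours therefore lie in the ten expanded cliques. But $j$ and $j'$ have twelve independent common neighbours. This contradiction proves Claim 1.

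Changing the value of one non-fixed variable flips $\mu W$ pairs. By Lemma 13 and Claim 1, a yes-instance has a solution of size at most $k$ using only the chosen operation.

**Claim 2.** *If $G(\sigma_0)\triangle A$ is $F$-free and $|A|\le\rho k$, then the formula is satisfiable.*

We choose two representatives from each class other than that of $x$. In a heavy class, choose two vertices that lie in no pair of $A$. In each class of size $W$, choose two uniformly at random, independently of the other classes. (A similar sampling of twins is used in [18].) The expected number of pairs of $A$ joining two representatives is at most $4\rho k/W^2<1$. Fix a choice with no such pair.

Each vertex $x'$ in the class of $x$ defines an assignment: a variable is true if both of its representatives are adjacent to $x'$ in the edited graph. Fixed variables are true, because their classes are heavy.

Suppose this assignment violates the rule of some $c\in Q_i$. From each list of $c$, choose a false variable, and a representative of it that is not adjacent to $x'$. We build a copy of $F$ as follows.

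- A representative of $c$ plays $j$. In the twin case, the other representative plays $j'$.
- The vertex $x'$ plays $g_9$.
- The representative chosen from a list in $V_h$ plays $g_h$.
- Representatives of the frame $F_i$ play all remaining vertices.

The vertices in the open positions are pairwise non-adjacent, by their choice and by (A2). They are adjacent to the vertices playing $J$. None of them comes from $Q_i$. So apart from $j'_i$, the only neighbour in $F_i$ of the one from $Q_h$ is the unused copy of $g_h$. Also, $c$ is adjacent to the used part of $F_i$ exactly as $j$ is. We have found an induced $F$, a contradiction. Thus all $\mu$ assignments satisfy all rules.

Suppose now that the formula is unsatisfiable. Then each of these assignments makes some complementary pair of literals true.

Outside the twin case, take any $x'$ and representatives of such a pair. Let them play $j$, $g_7$ and $g_8$. With the frame $F_9$ they induce $F$, as above.

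In the twin case, since $\mu>m$, two vertices $x',x''$ make the same complementary pair true. If they are adjacent in the edited graph, they play $j$ and $j'$ in the same construction. If they are not adjacent, let them play $g_1$ and $g_9$. Then the two representatives of $y$ and the frame $F_{10}$ complete an induced $F$.

Each case is a contradiction. This proves Claim 2, and the lemma follows. ∎

### 4.3 Completing the classification

*Proof of Theorem 3.* Since $H$ has two edges and two non-edges, outcome 2 of Lemma 5 cannot occur. By Lemma 12 or Lemma 14, some $F\in\{H,\overline H\}$ has $\rho$-gap reductions for both deletion and completion. By complementation, so does $H$. Either reduction also serves for editing, and Tables is WK[1]-hard. ∎

*Proof of Theorem 2.* First suppose $H$ has at least two edges and two non-edges. Theorem 3 and Proposition 7 give WK[1]-completeness.

For a gap composition, take $N$ instances of Clique of length at most $\ell$. Group them by the requested clique size, and form the disjoint union of the graphs in each group. Each union gives an instance of Tables with parameter $(\ell+\log N)^{O(1)}$. Applying the $\rho$-gap reduction to these instances gives a $\rho$-gap composition, and Lemma 8 applies.

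Up to complementation, only $K_n$ and $K_n-e$ remain. The $K_n$-free graphs are closed under deleting edges, so all three problems are elementary.

The $(K_n-e)$-free graphs are closed under intersections. Indeed, an induced $K_n-e$ in an intersection is also induced in whichever graph omits $e$. So completion is elementary. This class is not closed under deleting edges, adding edges or unions. Since $K_n-e$ is 3-connected, Theorem 1 shows that deletion and editing are strongly incompressible. ∎

Corollary 4 follows from Theorems 1 and 2 together with Proposition 7.

## 5 Conclusions

For finite families of 3-connected graphs, and for single graphs on at least twenty vertices, simple closure properties determine which edge modification problems can be preprocessed efficiently. Under the standard assumptions, ordinary, Turing and lossy polynomial kernels exist in exactly the same cases. All the remaining problems are equivalent under PPTs.

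Three questions seem natural.

- Is there a small graph $H$ whose problem has a polynomial Turing kernel but no polynomial kernel? The number twenty comes from our constructions, and we have not tried to optimize it.
- Does Theorem 3 extend to deletion for $K_n-e$? For this graph we obtain WK[1]-completeness and the lossy lower bound separately.
- Is there a useful criterion for families of 2-connected graphs? These include the diamond and the prison, and gluing along a pair can create new obstructions.
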